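\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Balanced triangles in group-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Color the edges of $K_n$ by non-identity elements of a group of order $m$, and call a triangle balanced if the product of the colors around it is the identity. For the two groups of order $4$, maximizing the number of balanced triangles is the Erd\H os--S\'os problem on rainbow triangles and Thomass\'e's problem on induced directed paths. We prove that for every group of order $m\ge6$ there are at most $\frac{m-2}{6(m+1)}(n^3-n)$ balanced triangles, with equality only for an iterated blow-up on $m^k$ vertices. We also prove the analogue of the Erd\H os--S\'os recurrence for all large $n$. For $m\ge20$ we determine the maximum and all extremal colorings for every $n$. The proofs use switching in place of flag algebras and need no computer. They do not cover the groups of order $4$ and $5$.
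\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group of order $m\ge2$ with identity $e$. A \emph{$\Gamma$-coloring} of $K_n$ assigns to each ordered pair of distinct vertices a color $c(x,y)\in\Gamma\setminus\{e\}$, with $c(y,x)=c(x,y)^{-1}$. This is a complete gain graph~\cite{Zas} in which no gain is trivial. A triangle $xyz$ is \emph{balanced} if
\[
c(x,y)\,c(y,z)=c(x,z),
\]
a condition that does not depend on the order of its vertices. Write $F(G)$ for the number of balanced triangles in a $\Gamma$-coloring $G$, and $F_\Gamma(n)$ for the maximum of $F(G)$ over the $\Gamma$-colorings of $K_n$.

For $\Gamma=\Z_2$ no triangle is balanced. The next three groups give three well-known problems.
\begin{itemize}
\item A $\Z_3$-coloring is a tournament, and the balanced triangles are the cyclic ones. Kendall and Babington Smith~\cite{KB} showed that there are at most $(n^3-n)/24$ of them.
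\item A $\Z_4$-coloring is an oriented graph, with color $1$ on the arcs and color $2$ on the non-adjacent pairs. The balanced triangles are the induced directed paths on three vertices. Thomass\'e conjectured that there are at most $(n^3-n)/15$ of them, see~\cite{SS}.
\item A $\Z_2^2$-coloring is a $3$-edge-coloring, and the balanced triangles are the rainbow ones.
\end{itemize}
The last case is the subject of the following conjecture, recorded in~\cite{EH}.

\begin{conjecture}[Erd\H os and S\'os]\label{conj}
For $\Gamma=\Z_2^2$ and $n\ge2$,
\begin{equation}\label{rec}
F_\Gamma(n)=\sum_{i=1}^m F_\Gamma(n_i)+\sum_{1\le i<j<k\le m}n_in_jn_k,
\end{equation}
where $n_1+\dots+n_m=n$ and the $n_i$ differ by at most one.
\end{conjecture}

The construction behind~\eqref{rec} makes sense for every group.

\begin{construction}\label{con}
Split the vertices into classes $X_i$, $i\in\Gamma$, whose sizes differ by at most one. For $x\in X_i$ and $y\in X_j$ with $i\ne j$, put $c(x,y)=i^{-1}j$. Repeat this inside every class that has at least two vertices.
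\end{construction}

Balogh, Hu, Lidick\'y, Pfender, Volec and Young~\cite{BHLPVY} proved Conjecture~\ref{conj} for large $n$ and for $n=4^k$, and deduced the bound $(n^3-n)/15$. Their proof combines flag algebra computations with stability. We show that the same three statements, with $m$ in place of $4$, hold for every group of order at least $6$, abelian or not.

\begin{theorem}\label{thmrec}
Let $m\ge6$. There is an $n_0$ such that~\eqref{rec} holds for all $n>n_0$. Moreover, for $n>n_0$ every $\Gamma$-coloring of $K_n$ with $F_\Gamma(n)$ balanced triangles has classes $X_i$, $i\in\Gamma$, with sizes differing by at most one, such that $c(x,y)=i^{-1}j$ whenever $x\in X_i$, $y\in X_j$ and $i\neq j$.
\end{theorem}

\begin{theorem}\label{thmbound}
Let $m\ge6$ and $n\ge1$. Every $\Gamma$-coloring $G$ of $K_n$ satisfies
\[
F(G)\le\frac{m-2}{m+1}\cdot\frac{n^3-n}{6}.
\]
Equality holds if and only if $n$ is a power of $m$ and $G$ is given by Construction~\ref{con}.
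\end{theorem}

Together with~\cite{KB,BHLPVY}, this establishes the inequality of Theorem~\ref{thmbound} for every nontrivial finite group other than $\Z_4$ and $\Z_5$. The case $\Gamma=\Z_2^k$ concerns ordinary edge-colorings. The colors are the points of the projective space $\mathrm{PG}(k-1,2)$, and we count the triangles whose colors form a line. Erd\H os and S\'os asked about $k=2$, and our theorems apply to every $k\ge3$.

A recurrence for large $n$ leaves the values of $F_\Gamma$ undetermined, since they depend on the small cases. For larger groups we settle these too.

\begin{theorem}\label{thmall}
Let $m\ge20$. For every $n\ge2$, the $\Gamma$-colorings of $K_n$ with $F_\Gamma(n)$ balanced triangles are exactly those given by Construction~\ref{con}. In particular,~\eqref{rec} holds for every $n\ge2$.
\end{theorem}

Some condition on $\Gamma$ is needed here. The oriented graph on $\Z_7$ with arcs $x\to x+1$ and $x\to x+2$ has $21$ induced directed paths on three vertices, while Construction~\ref{con} gives $20$ for $\Gamma=\Z_4$.

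Our method falls short of the groups of order $4$ and $5$. Thus we settle neither the remaining cases of Conjecture~\ref{conj} nor Thomass\'e's conjecture. For the latter, Bondy proved the bound $2n^3/25$, see~\cite{SS}. According to~\cite{CLP}, Hladk\'y, Kr\'al' and Norin have announced a solution.

Iterated blow-ups are known to be extremal in several other problems. Flag algebras were used for induced $5$-cycles~\cite{BHLP,LMP} and for the tight $5$-cycle minus an edge~\cite{BLLP}. There are also proofs without computation for patterns with more vertices, for example~\cite{MR,Yuster,long}.

Our tools come from the study of coboundary expansion. Building a vertex labelling from the edges at one vertex is the cone argument of Linial and Meshulam~\cite{LM} and Gromov~\cite{Gromov}; a non-abelian version is in~\cite[Proposition 6.7]{KM}. Matou\v sek and Wagner~\cite{MW} and Kr\'al', Mach and Sereni~\cite{KMS} counted triples in graphs that are minimal under switching. An optimal partition also plays a central role in~\cite{BLLP}. The new ingredients are a cone that leaves the class of its apex untouched, and an averaging that gives all classes the same weight. The cloning, balancing and blow-up arguments (Proposition~\ref{clone}, Claim~\ref{cbal} and the proof of Theorem~\ref{thmbound}) are adapted from~\cite{BHLPVY}, as is the word ``funky''. None of the cited results is needed in the proofs.

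\section{Notation}

We fix $\Gamma$ and write $F(n)$ for $F_\Gamma(n)$. A $\Gamma$-coloring $G$ of $K_n$ is \emph{extremal} if $F(G)=F(n)$. Its restriction to a vertex set $X$ is denoted by $G[X]$.

It is often more convenient to count unbalanced triangles. Put
\[
U(G)=\binom n3-F(G),\qquad U(n)=\binom n3-F(n),
\]
and let $U(v)$ be the number of unbalanced triangles of $G$ that contain the vertex $v$.

A vertex $z$ \emph{splits} a pair $\{x,y\}$ of other vertices if $c(z,x)\ne c(z,y)$. Since $c(x,y)\neq e$,
\begin{equation}\label{split}
\text{if $xyz$ is balanced, then $z$ splits $\{x,y\}$.}
\end{equation}

We call $G$ a \emph{$\Gamma$-blow-up} with classes $X_i$, $i\in\Gamma$, if $c(x,y)=i^{-1}j$ for all $x\in X_i$ and $y\in X_j$ with $i\ne j$. In a $\Gamma$-blow-up, all triangles that meet three classes are balanced. By~\eqref{split}, no triangle that meets exactly two classes is balanced. Put
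\[
\kappa=\frac{m-2}{6(m+1)},\qquad\text{so that}\qquad\binom m3=\kappa(m^3-m).
\]
Induction on $k$ shows that for $n=m^k$, Construction~\ref{con} has exactly $\kappa(n^3-n)$ balanced triangles.

By averaging over subsets, $F(n)/\binom n3$ is non-increasing for $n\geq3$. Hence $\nu=\lim U(n)/\binom n3$ exists, and the construction gives
\[
\nu\le\nu_0:=1-6\kappa=\frac3{m+1}.
\]
All $o(\cdot)$ terms refer to $n\to\infty$ and are uniform in everything except $\Gamma$.

\section{Outline of the proof of Theorem~\ref{thmrec}}

We label the vertices by elements of $\Gamma$ so that as many edges as possible have the color predicted by the labels. This divides the vertices into $m$ classes. An edge between two classes is funky if its color is not the predicted one. At this point we know nothing about the class sizes or the number of funky edges.

A funky edge spoils triangles that meet three classes, but it may balance triangles that meet two. Inclusion--exclusion shows that the loss exceeds the gain when $m\ge5$, the classes have similar sizes, and every vertex is in few funky edges (Lemma~\ref{incl}). For $m=4$ the gain can match the loss.

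To deal with many funky edges we use the optimality of the labelling. Take a vertex $v$, keep its class, and relabel all other vertices according to the colors of their edges to $v$. The new labelling is no better than the old one, and this forces many unbalanced triangles at $v$ (Lemma~\ref{switch}). The two estimates together show that funky edges never help if no class is much too large (Lemma~\ref{small}).

It remains to control the class sizes. In an extremal coloring all vertices lie in about the same number of unbalanced triangles, so we may average Lemma~\ref{switch} with any weights. If every class gets the same total weight, the class sizes drop out of the term that is linear in the number of funky edges (Claim~\ref{cavg}). This suffices for $m\ge8$, and for $m=6,7$ we add Lemma~\ref{incl} (Claim~\ref{csize}). Claims~\ref{cfunky} and~\ref{cbal} then give the exact structure.

\section{Optimal potentials}\label{secpot}

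In this section $G$ is an arbitrary $\Gamma$-coloring of $K_n$, with vertex set $V$, and $m\ge3$. A \emph{potential} is a map $\varphi:V\to\Gamma$. An edge $xy$ is \emph{bad} for $\varphi$ if $c(x,y)\ne\varphi(x)^{-1}\varphi(y)$. Fix a potential $\varphi$ with the fewest bad edges, and put
\[
X_j=\varphi^{-1}(j),\qquad s_j=|X_j|,\qquad I=\sum_j\binom{s_j}2,\qquad W=\sum_j\binom{s_j}2(n-s_j).
\]
All edges inside a class are bad. The bad edges between different classes are called \emph{funky}, and $f$ denotes their number. So $\varphi$ has $I+f$ bad edges, and $f=0$ means that $G$ is a $\Gamma$-blow-up with classes $X_j$.

Let $R$ be the number of unbalanced triangles that meet three classes, and let $b$ be the number of balanced triangles that meet exactly two. With $E=R-b$ we have
\begin{equation}\label{decomp}
U(G)=W+\sum_jU(G[X_j])+E.
\end{equation}
We need lower bounds on $E$.

Define $h(x,y)=\varphi(x)c(x,y)\varphi(y)^{-1}$. Then $xy$ is bad if and only if $h(x,y)\ne e$, and $xyz$ is balanced if and only if $h(x,y)h(y,z)=h(x,z)$. For a vertex $z$, a class index $j\ne\varphi(z)$ and $g\in\Gamma\setminus\{e\}$, let
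\[
a_z(j,g)=|\{y\in X_j:h(z,y)=g\}|,\qquad d_z(j)=\sum_ga_z(j,g),\qquad d_z=\sum_jd_z(j).
\]
Thus $d_z(j)$ counts the funky edges from $z$ to $X_j$, and $\sum_zd_z=2f$. In sums involving $z$, the index $j$ always runs over $\Gamma\setminus\{\varphi(z)\}$. We also put
\[
A_z=\sum_g\Big(\sum_ja_z(j,g)\Big)^2,\qquad B_z=\sum_jd_z(j)^2,\qquad C_z=\sum_{j,g}a_z(j,g)^2.
\]
No edge has color $e$, so $a_z(j,\varphi(z)j^{-1})=0$. Hence the $(m-1)\times(m-1)$ matrix $a_z$ has a zero in every row and in every column, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
d_z^2\le(m-1)B_z,\qquad A_z\le(m-2)C_z,\qquad B_z\le(m-2)C_z.
\end{equation}

Let $Q_j$ count the choices of a vertex $z\notin X_j$ and a pair in $X_j$ split by $z$, and let $Q=\sum_jQ_j$. By~\eqref{split} we have $b\le Q$. The vertex $z$ splits $\{x,y\}\subseteq X_j$ exactly when $h(z,x)\ne h(z,y)$. The level sets of $h(z,\cdot)$ on $X_j$ have sizes $s_j-d_z(j)$ and $a_z(j,g)$, $g\neq e$. Therefore
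\begin{equation}\label{Qj}
Q_j=\sum_{z\notin X_j}\Big(s_jd_z(j)-\tfrac12d_z(j)^2-\tfrac12\sum_ga_z(j,g)^2\Big).
\end{equation}

\begin{lemma}\label{incl}
We have
\begin{equation}\label{first}
E\ge\sum_z\Big(\sum_jd_z(j)\big(\tfrac n2-2s_j\big)+B_z+C_z-\tfrac12(d_z^2+A_z)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Consider a triangle that meets three classes and has $k$ funky edges. Let $\ell$ be the number of its vertices $z$ such that $h(z,x)=h(z,y)\ne e$, where $x$ and $y$ are its other two vertices. The number $k-\binom k2-\ell$ is at most $1$. It is positive only if $k=1$, or if $k=2$ and $\ell=0$, and in both cases the triangle is unbalanced. So $R$ is at least the sum of $k-\binom k2-\ell$ over all these triangles.

A funky edge between $X_i$ and $X_j$ lies in $n-s_i-s_j$ of the triangles. So the sum of $k$ is $\sum_z\sum_jd_z(j)(\frac n2-s_j)$. The sum of $\binom k2$ is $\frac12\sum_z(d_z^2-B_z)$, and the sum of $\ell$ is $\frac12\sum_z(A_z-C_z)$. The lemma now follows from $E\ge R-Q$ and~\eqref{Qj}.
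\end{proof}

The next lemma is the only place in this section where the optimality of $\varphi$ is used directly. For $v\in X_j$, let $U_{\rm out}(v)$ be the number of unbalanced triangles $vxy$ with $x,y\notin X_j$. Let $S(v)$ be the number of pairs $(y,z)$ such that $y\in X_j\setminus\{v\}$, $z\notin X_j$, and $z$ splits $\{v,y\}$. Note that $\sum_{v\in X_j}S(v)=2Q_j$.

\begin{lemma}\label{switch}
For every $j\in\Gamma$ and $v\in X_j$,
\begin{align}
U(v)&\ge I+f,\label{cone}\\
U_{\rm out}(v)+S(v)&\ge I+f-\binom{s_j}2.\label{half}
\end{align}
\end{lemma}

\begin{proof}
For a set $Y$ containing $v$, define the potential $\psi$ by $\psi(x)=e$ for $x\in Y$ and $\psi(x)=c(v,x)$ for $x\notin Y$. Every edge inside $Y$ is bad for $\psi$. An edge $xy$ disjoint from $Y$ is bad if and only if $c(x,y)\ne c(v,x)^{-1}c(v,y)$, that is, if and only if $vxy$ is unbalanced. An edge $yz$ with $y\in Y$ and $z\notin Y$ is bad if and only if $c(y,z)\ne c(v,z)$.

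By the choice of $\varphi$, the potential $\psi$ has at least $I+f$ bad edges. Taking $Y=\{v\}$ gives~\eqref{cone}, and taking $Y=X_j$ gives~\eqref{half}.
\end{proof}

\begin{corollary}
We have
\begin{equation}\label{second}
E\ge\frac{nf-4Q}3=\sum_z\Big(\sum_jd_z(j)\big(\tfrac n6-\tfrac43s_j\big)+\tfrac23(B_z+C_z)\Big).
\end{equation}
\end{corollary}

\begin{proof}
Sum~\eqref{half} over all $v$. An unbalanced triangle is counted three times in $\sum_vU_{\rm out}(v)$ if it meets three classes, once if it meets two, and not at all otherwise. So the left side becomes $3R+(W-b)+2Q$. The right side becomes $W+nf$. Hence $3E=3R-3b\ge nf-2Q-2b\ge nf-4Q$. The equality in~\eqref{second} comes from~\eqref{Qj}.
\end{proof}

\begin{lemma}\label{small}
Let $\theta=\frac{m+1}{8(m-1)}$. If $s_j<\theta n$ for all $j$ and $f>0$, then $E>0$.
\end{lemma}

\begin{proof}
Let $\lambda=\frac4{3m-5}\in(0,1]$. Adding $\lambda$ times~\eqref{first} to $1-\lambda$ times~\eqref{second} gives
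\[
(3m-5)E\ge\sum_z\Big(4(m-1)\sum_jd_z(j)(\theta n-s_j)+2(m-1)(B_z+C_z)-2(d_z^2+A_z)\Big).
\]
By~\eqref{cs}, the quadratic terms have a non-negative sum for each $z$. The linear terms are non-negative, and they do not all vanish when $f>0$.
\end{proof}

Observe that $\theta>1/m$ is equivalent to $m^2-7m+8>0$, which holds for $m\ge6$.

\section{Proof of Theorem~\ref{thmrec}}

Let $m\ge6$, and let $G$ be an extremal coloring of $K_n$. We keep the notation of Section~\ref{secpot} and set
\[
x_j=\frac{s_j}n,\qquad\delta_j=x_j-\frac1m,\qquad\Delta=\sum_j\delta_j^2,\qquad\varepsilon=\nu_0-\nu\ge0.
\]

\begin{proposition}\label{clone}
Every vertex $v$ of $G$ satisfies $U(v)=\nu n^2/2+o(n^2)$.
\end{proposition}

\begin{proof}
Let $u\neq v$. Replace $v$ by a copy of $u$, and give the edge between $u$ and its copy any color. The copy lies in at most $U(u)+n-2$ unbalanced triangles, so extremality gives $U(v)\le U(u)+n-2$. Hence every $U(v)$ is within $n$ of the average value $3U(n)/n$.
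\end{proof}

\begin{claim}\label{cavg}
We have
\begin{equation}\label{weighted}
\frac{m-1}2\,\varepsilon+\frac{m-3+\nu_0}2\,\Delta+(m-8)\frac f{n^2}+\frac2{n^3}\sum_z(d_z^2+A_z)\le o(1).
\end{equation}
\end{claim}

\begin{proof}
Let $v\in X_j$, and let $U_{\rm in}(v)$ be the number of unbalanced triangles at $v$ inside $X_j$. There are $(s_j-1)(n-s_j)$ triangles $vyz$ with $y\in X_j$ and $z\notin X_j$. By~\eqref{split}, at most $S(v)$ of them are balanced. Together with~\eqref{half}, this gives
\[
U(v)\ge I+f-\binom{s_j}2+(s_j-1)(n-s_j)-2S(v)+U_{\rm in}(v).
\]
We average this over $v\in X_j$. The average of $U_{\rm in}(v)$ is at least $3U(s_j)/s_j$, which is $\nu s_j^2/2+o(n^2)$ uniformly for $1\le s_j\le n$. By Proposition~\ref{clone},
\begin{equation}\label{oneclass}
\frac{\nu n^2}2\ge I+f+s_jn-\frac{3-\nu}2s_j^2-\frac{4Q_j}{s_j}-o(n^2).
\end{equation}
By~\eqref{cone}, this also holds when $X_j$ is empty, if we read $Q_j/s_j$ as $0$.

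Since $\sum_js_j=n$, the Cauchy--Schwarz inequality gives $\sum_jt_j^2/s_j\ge(\sum_jt_j)^2/n$ for any real $t_j$, with sums over any set of non-empty classes. We apply this in~\eqref{Qj} with $t_j=d_z(j)$ and with $t_j=a_z(j,g)$, and obtain
\[
\sum_j\frac{Q_j}{s_j}\le2f-\frac1{2n}\sum_z(d_z^2+A_z).
\]
Put $\sigma=\sum_jx_j^2=\frac1m+\Delta$, so that $I=\sigma n^2/2-n/2$. Summing~\eqref{oneclass} over all $m$ classes and dividing by $n^2$ yields
\[
\frac{\nu(m-\sigma)}2\ge1+\frac{(m-3)\sigma}2+(m-8)\frac f{n^2}+\frac2{n^3}\sum_z(d_z^2+A_z)-o(1).
\]
As $\sigma\le1$, the left side is at most $\nu_0(m-\sigma)/2-\varepsilon(m-1)/2$. Now substitute $\sigma=\frac1m+\Delta$. The constant terms cancel, because $\frac{\nu_0}2(m-\frac1m)=\frac{3(m-1)}{2m}=1+\frac{m-3}{2m}$.
\end{proof}

\begin{claim}\label{ccount}
We have
\begin{equation}\label{count}
\frac{m-1}{2(m+1)}\sum_j\delta_j^2\Big(1-\frac{mx_j}{m-1}\Big)+\frac E{n^3}\le o(1).
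\end{equation}
\end{claim}

\begin{proof}
Since $U(G[X_j])\ge U(s_j)=\nu s_j^3/6+o(n^3)$, equation~\eqref{decomp} gives
\[
\frac\nu6\ge\sum_j\Big(\frac{x_j^2(1-x_j)}2+\frac{\nu x_j^3}6\Big)+\frac E{n^3}-o(1).
\]
As $\sum_jx_j^3\le1$, we may replace $\nu$ by $\nu_0$ on both sides. The sum on the right then becomes $\sum_jq(x_j)$, where $q(x)=\frac12x^2-\frac m{2(m+1)}x^3$. We have $m\,q(1/m)=\nu_0/6$ and
\[
q(x_j)=q(1/m)+q'(1/m)\,\delta_j+\frac{m-1-mx_j}{2(m+1)}\,\delta_j^2.
\]
The claim follows because $\sum_j\delta_j=0$.
\end{proof}

\begin{claim}\label{csize}
We have $\nu=\nu_0$ and $\Delta=o(1)$.
\end{claim}

\begin{proof}
For $m\ge8$ every term on the left of~\eqref{weighted} is non-negative, and we are done. So let $m\in\{6,7\}$, and put
\[
c_1=\frac{m-1}{2(m+1)},\qquad c_2=\frac{m-3+\nu_0}{12},\qquad\gamma=\frac{8-m}{6(m-2)},\qquad K=\frac{(m-1)^2}{m^2(1+\gamma)}.
\]
Add $\frac16$ times~\eqref{weighted} to~\eqref{count}, and bound $E$ by~\eqref{first}. Using $f=\frac12\sum_zd_z$, we find that the coefficient of $d_z(j)/n^2$ is
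\[
\frac12-2x_j+\frac{m-8}{12}=\frac{m-2}{12}-\frac2m-2\delta_j\ge-2\delta_j.
\]
Therefore
\begin{equation}\label{comb}
\frac{m-1}{12}\,\varepsilon+\sum_j\delta_j^2\Big(c_1\Big(1-\frac{mx_j}{m-1}\Big)+c_2\Big)+\frac Z{n^3}\le o(1),
\end{equation}
where
\[
Z=\sum_z\Big(B_z+C_z-\tfrac16(d_z^2+A_z)-2n\sum_j\delta_jd_z(j)\Big).
\]

We first bound the quadratic part of $Z$. Let
\[
V_z=B_z-\frac{d_z^2}{m-1}=\sum_j\Big(d_z(j)-\frac{d_z}{m-1}\Big)^2.
\]
Since $m\le7$, we have $B_z-d_z^2/6\ge V_z$. By~\eqref{cs}, we have $C_z-A_z/6\ge\frac{8-m}6C_z\ge\gamma B_z\ge\gamma V_z$. So the quadratic part at $z$ is at least $(1+\gamma)V_z$.

For the linear part, note that a funky edge between $X_i$ and $X_j$ contributes $\delta_i+\delta_j$ to $\sum_z\sum_j\delta_jd_z(j)$. We share this amount between its ends differently. Put
\[
w_{ij}=\frac{(m-1)\delta_j+\delta_i}m.
\]
Then $w_{ij}+w_{ji}=\delta_i+\delta_j$, so in $Z$ we may replace $\delta_j$ by $w_{ij}$, where $i=\varphi(z)$. Moreover,
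\[
\sum_{j\ne i}w_{ij}=0,\qquad\sum_{j\ne i}w_{ij}^2=\frac{(m-1)^2}{m^2}\Big(\Delta-\frac{m\delta_i^2}{m-1}\Big).
\]
Hence, for $z\in X_i$,
\[
2n\sum_jw_{ij}d_z(j)=2n\sum_jw_{ij}\Big(d_z(j)-\frac{d_z}{m-1}\Big)\le(1+\gamma)V_z+Kn^2\Big(\Delta-\frac{m\delta_i^2}{m-1}\Big).
\]
Summing over $z$ gives
\[
\frac Z{n^3}\ge-K\sum_ix_i\Big(\Delta-\frac{m\delta_i^2}{m-1}\Big)=-K\sum_i\delta_i^2\Big(1-\frac{mx_i}{m-1}\Big).
\]

The constants are
\[
(c_1,c_2,K)=\Big(\frac5{14},\frac27,\frac{25}{39}\Big)\ \text{ for }m=6,\qquad(c_1,c_2,K)=\Big(\frac38,\frac{35}{96},\frac{1080}{1519}\Big)\ \text{ for }m=7.
\]
In both cases $c_1<K<c_1+c_2$; for $m=6$ the second inequality is $25\cdot14<9\cdot39$. Since $1-\frac{mx_i}{m-1}\le1$, inequality~\eqref{comb} implies
\[
\frac{m-1}{12}\,\varepsilon+(c_1+c_2-K)\Delta\le o(1).\qedhere
\]
\end{proof}

From now on $n$ is sufficiently large. By Claim~\ref{csize} and $\theta>1/m$, we have $3\le s_j<\theta n$ for all $j$.

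\begin{claim}\label{cfunky}
There are no funky edges, and every $G[X_j]$ is extremal.
\end{claim}

\begin{proof}
The $\Gamma$-blow-up with classes $X_j$ and an extremal coloring in each class has exactly $W+\sum_jU(s_j)$ unbalanced triangles. If $f>0$, then $G$ has more, by~\eqref{decomp} and Lemma~\ref{small}. So $f=0$, and hence $E=0$. The same comparison now shows that $U(G[X_j])=U(s_j)$ for all $j$.
\end{proof}

\begin{claim}\label{cbal}
The class sizes differ by at most one.
\end{claim}

\begin{proof}
Suppose that two classes have sizes $s$ and $t$ with $s\ge t+2$. Consider the $\Gamma$-blow-up with extremal classes in which these sizes are changed to $s-1$ and $t+1$. The number of triangles that meet three classes grows by $(s-t-1)(n-s-t)$.

Deleting a vertex in the fewest balanced triangles shows that $F(s-1)\ge F(s)-3F(s)/s$. Copying a vertex in the most balanced triangles shows that $F(t+1)\ge F(t)+3F(t)/t$. Since $F(s)/\binom s3\le F(t)/\binom t3\le1$, the loss inside the classes is at most
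\[
\frac{3F(s)}s-\frac{3F(t)}t\le\binom{s-1}2-\binom{t-1}2=\frac{(s-t)(s+t-3)}2\le(s-t-1)(s+t).
\]
But $s+t<2\theta n<n/2$. So the gain exceeds the loss, contradicting the extremality of $G$.
\end{proof}

Claims~\ref{cfunky} and~\ref{cbal} give the structure stated in Theorem~\ref{thmrec}. Counting the balanced triangles of $G$ gives~\eqref{rec}.\qed

\section{Extremal colorings}

\subsection{The upper bound and the powers of $m$}

\begin{proof}[Proof of Theorem~\ref{thmbound}]
For a coloring $G$ of $K_n$, let $D(G)=\kappa(n^3-n)-F(G)$. Let $H$ be given by Construction~\ref{con} on $\ell=m^r$ vertices, so that $D(H)=0$. Form $\overline G$ by replacing each vertex of $G$ with a copy of $H$, where edges between copies inherit their colors from $G$. By~\eqref{split}, we have $F(\overline G)=\ell^3F(G)+nF(H)$. Hence
\[
D(\overline G)=\ell^3D(G).
\]
Claim~\ref{csize} shows that $F(N)=\kappa N^3+o(N^3)$. Letting $r\to\infty$, we conclude that $D(G)\ge0$.

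We have already seen that the construction attains equality when $n$ is a power of $m$. For the converse we use induction on $n$, the case $n=1$ being trivial. Suppose that $D(G)=0$ and $n\ge2$. Then $D(\overline G)=0$, so $\overline G$ is extremal. For large $r$, Theorem~\ref{thmrec} shows that $\overline G$ is a $\Gamma$-blow-up whose class sizes differ by at most one.

Suppose that one of the $n$ copies of $H$ contains vertices $x$ and $y$ from different classes. Every vertex of the other $m-2$ classes splits $\{x,y\}$, whereas no vertex outside the copy does. So the copy contains $m-2$ whole classes, and thus more than half of all vertices. This is impossible, as $n\ge2$.

Therefore each class is a union of copies. The class sizes are multiples of $\ell$, so they are equal. It follows that $G$ itself is a $\Gamma$-blow-up with classes $X_j$ of size $n/m$. Using $\binom m3=\kappa(m^3-m)$, we get $D(G)=\sum_jD(G[X_j])$. All terms of this sum are non-negative, so they all vanish, and the induction hypothesis applies to each class.
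\end{proof}

\subsection{All orders}

Let $U^*(n)$ be the number of unbalanced triangles in Construction~\ref{con}. Then $U^*(n)=0$ for $n\le m$, and
\begin{equation}\label{Ustar}
U^*(n)=\sum_{i=1}^m\Big(\binom{n_i}2(n-n_i)+U^*(n_i)\Big),
\end{equation}
where $n_1,\dots,n_m$ have sum $n$ and differ by at most one.

\begin{lemma}\label{convex}
The function $U^*$ is convex on the non-negative integers.
\end{lemma}

\begin{proof}
Let $u(s)=U^*(s+1)-U^*(s)$ and $q=\lfloor s/m\rfloor$. We pass from $s$ to $s+1$ vertices by enlarging a class of size $q$. So
\[
u(s)=q(s-q)+\sum_{i=1}^{m-1}\binom{t_i}2+u(q),
\]
where $t_1,\dots,t_{m-1}$ have sum $s-q$ and differ by at most one. Both $q$ and $s-q$ are non-decreasing in $s$, and hence so are the first two terms. Since $u$ vanishes on $\{0,\dots,m-1\}$, induction shows that $u$ is non-decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmall}]
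We show by induction on $n$ that every coloring $G$ of $K_n$ with $U(G)\le U^*(n)$ is given by Construction~\ref{con}. Take an optimal potential, with the notation of Section~\ref{secpot}. Summing~\eqref{cone} over all vertices gives
\begin{equation}\label{Ibound}
I+f\le3U^*(n)/n.
\end{equation}
If $n\le m$, then $I=f=0$, which is the assertion. So let $n>m\ge20$, and put $t=\lfloor n/m\rfloor\le n/20$.

In~\eqref{Ustar} we have $U^*(n_i)\le\binom{n_i}2n_i$ and $n_i-1\le(n-1)/m$. Hence $U^*(n)\le n\sum_i\binom{n_i}2\le n^2(n-1)/(2m)$. By~\eqref{Ibound}, every class satisfies $s_j(s_j-1)\le3n(n-1)/m$, and therefore $(s_j-\frac12)^2<3n^2/m\le0.15n^2$. Since $n\ge21$, this gives
\begin{equation}\label{smax}
s_j-\tfrac12<0.388n,\qquad n-s_j>0.588n,\qquad n-s_j-2t>0.82(n-s_j).
\end{equation}
In particular, the induction hypothesis gives $U(G[X_j])\ge U^*(s_j)$ for all $j$.

Let $p(s)=\binom s2(n-s)$, and let $L$ be the linear function that agrees with $p+U^*$ at $t$ and $t+1$. The difference between the cubic $p$ and its own linear interpolant at these two points is
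\[
r(s)=\tfrac12(s-t)(s-t-1)(n-s-2t).
\]
By Lemma~\ref{convex}, we have $p(s)+U^*(s)\ge L(s)+r(s)$ for all integers $s\geq0$. Moreover, $\sum_jL(s_j)=\sum_iL(n_i)=U^*(n)$. So~\eqref{decomp} gives
\[
U(G)-U^*(n)\ge\sum_jr(s_j)+E.
\]
Put $y_j=s_j-\frac n8-\frac12$. As the $a_z(j,g)$ are non-negative integers, $\sum_ga_z(j,g)^2\ge d_z(j)$. Inserting this in~\eqref{second}, we obtain
\begin{equation}\label{final}
0\ge U(G)-U^*(n)\ge\sum_j\Big(r(s_j)+\frac23\sum_{z\notin X_j}d_z(j)\big(d_z(j)-2y_j\big)\Big).
\end{equation}
We examine the term of each class separately.

Suppose that $y_j<\frac12$. Then $d(d-2y_j)>0$ for every positive integer $d$. By~\eqref{smax}, we have $r(s_j)\ge0$, with equality only for $s_j\in\{t,t+1\}$. So the term is non-negative. It vanishes only if $s_j\in\{t,t+1\}$ and no funky edge meets $X_j$.

Suppose that $y_j\ge\frac12$. Put $\beta=0.075n$. Then $s_j-t-\frac12\ge y_j+\beta$. We have $\beta\geq1.575$, so $\frac14<0.11\beta^2$. By~\eqref{smax}, we have $y_j<0.263n$, so $\beta>0.285y_j$. Thus
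\[
(s_j-t)(s_j-t-1)\ge(y_j+\beta)^2-\tfrac14>y_j^2+2y_j\beta+0.89\beta^2>1.64y_j^2.
\]
Using~\eqref{smax} again,
\[
r(s_j)>\tfrac12\cdot1.64\cdot0.82\,(n-s_j)y_j^2>\tfrac23(n-s_j)y_j^2.
\]
Since $d(d-2y_j)\ge-y_j^2$ for every $d$, the term is positive.

It follows that every term in~\eqref{final} vanishes. Hence $f=0$, all class sizes lie in $\{t,t+1\}$, and $U(G[X_j])=U^*(s_j)$ for all $j$. By induction, $G$ is given by Construction~\ref{con}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHLP} J.~Balogh, P.~Hu, B.~Lidick\'y and F.~Pfender. Maximum density of an induced 5-cycle is achieved by an iterated blow-up of a 5-cycle. arXiv:1411.4645.

\bibitem{BHLPVY} J.~Balogh, P.~Hu, B.~Lidick\'y, F.~Pfender, J.~Volec and M.~Young. Rainbow triangles in three-colored graphs. arXiv:1408.5296.

\bibitem{BLLP} L.~Bodn\'ar, J.~Le\'on, X.~Liu and O.~Pikhurko. The Tur\'an density of the tight 5-cycle minus one edge. arXiv:2412.21011.

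\bibitem{CLP} I.~Choi, B.~Lidick\'y and F.~Pfender. Inducibility of directed paths. arXiv:1811.03747.

\bibitem{EH} P.~Erd\H os and A.~Hajnal. On Ramsey like theorems. Problems and results. In \emph{Combinatorics (Oxford, 1972)}, 123--140.

\bibitem{Gromov} M.~Gromov. Singularities, expanders and topology of maps. Part 2. \emph{Geom. Funct. Anal.} 20 (2010), 416--526.

\bibitem{KB} M.~G.~Kendall and B.~Babington Smith. On the method of paired comparisons. \emph{Biometrika} 31 (1940), 324--345.

\bibitem{KM} D.~N.~Kozlov and R.~Meshulam. Quantitative aspects of acyclicity. arXiv:1802.03210.

\bibitem{KMS} D.~Kr\'al', L.~Mach and J.-S.~Sereni. A new lower bound based on Gromov's method of selecting heavily covered points. arXiv:1108.0297.

\bibitem{LMP} B.~Lidick\'y, C.~Mattes and F.~Pfender. $C_5$ is almost a fractalizer. arXiv:2102.06773.

\bibitem{LM} N.~Linial and R.~Meshulam. Homological connectivity of random 2-complexes. \emph{Combinatorica} 26 (2006), 475--487.

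\bibitem{MW} J.~Matou\v sek and U.~Wagner. On Gromov's method of selecting heavily covered points. arXiv:1102.3515.

\bibitem{MR} D.~Mubayi and A.~Razborov. Polynomial to exponential transition in Ramsey theory. \emph{Proc. Lond. Math. Soc.} 122 (2021), 69--92.

\bibitem{SS} P.~Seymour and B.~D.~Sullivan. Counting paths in digraphs. arXiv:1210.8424.

\bibitem{Yuster} R.~Yuster. On the exact maximum induced density of almost all graphs and their inducibility. \emph{J. Combin. Theory Ser. B} 136 (2019), 81--109.

\bibitem{Zas} T.~Zaslavsky. Biased graphs. I. Bias, balance, and gains. \emph{J. Combin. Theory Ser. B} 47 (1989), 32--52.

\bibitem{long} The inducibility of long cycles. Preprint, arXiv:2612.32993.

\end{thebibliography}

\end{document}
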